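# Irrotational black-hole–neutron-star binaries in quasiequilibrium: existence, with equal Komar and ADM masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that widely separated, irrotational black hole-neutron star binaries exist as solutions of the conformal thin-sandwich equations. The mass ratio is arbitrary, and the star may have any compaction that is not at a turning point of its equilibrium sequence. The background is flat, the slice is maximal, and equilibrium boundary conditions hold on an excised sphere. The constraints, the continuity equation and the Euler equation hold exactly. The total momentum, the black hole spin and the difference between the Komar and Arnowitt-Deser-Misner (ADM) masses all vanish exactly. The freely specifiable function $\partial_tK$ is supported near the star and is smaller than every inverse power of the separation. Alternatively, $\partial_tK$ can be set to zero, and a remainder of the same size then appears in the Bernoulli integral.

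---

Black hole-neutron star (BHNS) mergers are observed sources of gravitational waves and possible progenitors of short gamma-ray bursts. Their simulation starts from initial data that solve Einstein's constraints and describe two companions in quasiequilibrium (QE). Viscosity cannot synchronize the star with the orbit, so the standard model takes the flow to be irrotational.

Taniguchi, Baumgarte, Faber and Shapiro [1] computed the first such sequences for comparable masses. They used a Kerr-Schild background and found that the Komar and ADM masses, which should agree in equilibrium, differed by up to about 2%. Flat backgrounds proved more accurate [2–4], and current codes reach high compactions, large mass ratios and generic spins [5,6]. In these excision codes the mass difference is a diagnostic, and force balance is imposed along the line of centers. Reference [4] removes a residual transverse force by modifying the enthalpy. The puncture method [7] enforces equality of the two masses, but has no equilibrium conditions on the horizon.

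All of these results are numerical. There are existence theorems for the constraints with horizon boundaries [8] and for many-body data obtained by gluing [9], but they impose neither orbital nor hydrodynamic equilibrium. The extended thin-sandwich system can even have multiple solutions [10]. We know of no existence theorem for an irrotational relativistic binary.

In this paper we give one. We also show that force balance, zero momentum and equality of the two masses can be achieved together, within the horizon conditions of Cook and Pfeiffer [11]. We set $G=c=1$. Derivatives, contractions and integrals refer to the flat metric.

We take the spatial metric $\psi^4\delta_{ij}$, the lapse $\alpha=\chi/\psi$, and the corotating shift $\beta=\Omega\hat Z\times(x-x_0)+b$. With $K=0$ and $\partial_t\tilde\gamma_{ij}=0$, the extrinsic curvature is $K^{ij}=\psi^{-10}\tilde A^{ij}$, where

$$
\tilde A=\frac{Lb}{2N},\qquad N=\alpha\psi^{-6},\qquad (Lb)^{ij}=\partial^ib^j+\partial^jb^i-\tfrac23\delta^{ij}\partial_kb^k .
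$$

The fluid has rest-mass density $\rho$, pressure $p$, specific enthalpy $h$ and velocity potential $\Psi$, with $hu_i=\partial_i\Psi$. We define

$$
W^2=1+\frac{|\nabla\Psi|^2}{\psi^4h^2},\quad D=\psi^6\rho W,\quad E=\rho hW^2-p,\quad S=\rho h(W^2-1)+3p .
$$

The field equations are

$$
\Delta\psi=-2\pi\psi^5E-\tfrac18\psi^{-7}|\tilde A|^2, \tag{1}
$$

$$
\partial_j\tilde A^{ij}=8\pi D\,\partial_i\Psi, \tag{2}
$$

$$
\Delta\chi=\chi\left[2\pi\psi^4(E+2S)+\tfrac78\psi^{-8}|\tilde A|^2\right]-\psi^5\partial_tK . \tag{3}
$$

At infinity $U=(\psi,\chi,b)$ tends to $U_\infty=(1,1,0)$. The star lies near the origin. The hole is excised along a sphere $\mathcal H$ of radius $a$, center $x_1=-d\hat X$ and outward normal $n$. There we require

$$
\partial_r\psi+\frac{\psi}{2a}+\tfrac14\psi^{-3}\tilde A_{rr}=0,\qquad \alpha=\alpha_H,\qquad \beta=\alpha_H\psi^{-2}n+\beta_\parallel , \tag{4}
$$

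with $\alpha_H$ a positive constant. The outgoing expansion and shear then vanish if $\beta_\parallel$ is any conformal Killing vector of the sphere [11]. Usually only a rotation is used. We also allow a conformal boost:

$$
\beta_\parallel=(\Omega+\sigma)\hat Z\times(x-x_1)+e-(e\cdot n)n . \tag{5}
$$

We assume reflection symmetry in the orbital plane, so $e$ and all momenta lie in that plane. The rigid part of the shift has the value $V_1=\Omega\hat Z\times(x_1-x_0)$ at the hole and $V_2=V_1+\Omega d\,\hat Y$ at the star.

Stationary irrotational flow [12] obeys the continuity equation and the Bernoulli integral,

$$
\nabla\cdot(Dv)=0,\qquad v=\frac{\alpha\nabla\Psi}{\psi^4hW}-\beta, \tag{6}
$$

$$
B\equiv\alpha hW-\beta\cdot\nabla\Psi=\text{constant}. \tag{7}
$$

We assume that $h(\rho)$ is smooth on $[0,\infty)$, with $h(0)=1$, $h'>0$ and $p=\int_0^\rho\rho h'\,d\rho$. This includes the $\Gamma=2$ polytrope of [1].

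The momenta of the companions and the spin of the hole [13] are

$$
P_1^i=\frac1{8\pi}\oint_{\mathcal H}\tilde A^{ij}n_j,\qquad P_2=\int D\nabla\Psi,\qquad J_H=\frac1{8\pi}\oint_{\mathcal H}\tilde A\big(n,\hat Z\times(x-x_1)\big).
$$

The ADM momentum is $P=P_1+P_2$. We fix the orbit by requiring

$$
\int D\nabla B=0,\qquad P=0,\qquad J_H=0,\qquad M_{\rm Kom}=M_{\rm ADM}. \tag{8}
$$

The first condition is force balance for the star. There are six conditions in (8), whereas $\Omega$, $x_0$ and $\sigma$ provide four parameters. The vector $e$ supplies the other two.

We call a function $O(d^{-\infty})$ if, for all $k$ and $j$, its $C^k$ norm on each side of the stellar surface is $O(d^{-j})$ as $d\to\infty$.

**Theorem.** *There is a finite set $\mathcal E\subset(0,1]$ with the following property. Fix $\alpha_H\in(0,1]\setminus\mathcal E$ and $M_*>0$. Fix a static spherical star of finite radius, with ADM mass $M_2$, rest mass $M_B$, and $dM_B/d\rho_c\ne0$, where $\rho_c$ is the central density. For every sufficiently large $d$ there are exact solutions of (1)–(6) and (8), with positive lapse, irreducible mass $M_{\rm irr}=M_*$ and rest mass $M_B$, of each of two kinds:*

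*(i) Equation (7) holds exactly, and $\partial_tK=O(d^{-\infty})$ is supported in a fixed ball around the star.*

*(ii) $\partial_tK=0$, and (7) holds up to $O(d^{-\infty})$.*

*In both cases the star's density differs from that of the spherical star by $O(1/d)$, and $e=O(d^{-3/4})$. With $M_0=M_*+M_2$, the angular velocity and total angular momentum satisfy*

$$
\Omega^2d^3=M_0\,[1+O(d^{-1/4})],\qquad J=M_*M_2\sqrt{d/M_0}\;[1+O(d^{-1/4})].
$$

The main obstacle is that (6) and (7) together are not elliptic. Eliminating $h$ gives an equation for $\Psi$ with principal coefficients $g^{ij}+(1-c_s^{-2})u^iu^j$. The sound speed $c_s$ vanishes at the surface, so this matrix is indefinite near any surface point where $v\neq0$. A corotating star has $v=0$ and no such difficulty.

We therefore prescribe the density first and solve (1)–(6), which are then elliptic. Next we choose the density to satisfy (7) up to a linear function. This step loses a derivative, which we handle with a smoothing operator in the manner of Nash [14]. Finally we solve (8) for the parameters. The reduction of a wide binary to finitely many balance conditions goes back to Lichtenstein [15].

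We begin with two identities for solutions of (1)–(6) with $\partial_tK=0$. They are relatives of the virial identities in [16]. Let

$$
\Theta_{jk}=8(\partial_j\psi\,\partial_k\chi+\partial_k\psi\,\partial_j\chi)+2\tilde A^{ji}\partial_kb^i-\delta_{jk}\big(8\nabla\psi\cdot\nabla\chi+N|\tilde A|^2\big).
$$

Equations (1)–(3) give $\partial_j\Theta_{jk}=16\pi\phi_k$, where

$$
\phi_k=-\psi^6E\,\partial_k\alpha+2\alpha\psi^5S\,\partial_k\psi+D\,\partial_i\Psi\,\partial_kb^i .
$$

Differentiating the definition of $B$, and using (6) and $dp=\rho\,dh$, gives

$$
\partial_j\big(Dv^j\partial_k\Psi+\alpha\psi^6p\,\delta_{jk}\big)=D\,\partial_kB+\phi_k-\Omega D(\hat Z\times\nabla\Psi)_k .
$$

The left side integrates to zero over the star. Hence, for any sphere that encloses only the star,

$$
\int D\nabla B=\Omega\hat Z\times P_2-F,\qquad F_k=\frac1{16\pi}\oint\Theta_{jk}\,dS^j . \tag{9}
$$

For the second identity, let

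$$
f=\partial_t\psi=\tfrac16\psi^{-5}\nabla\cdot(\psi^6\beta),\qquad T=\partial_t\tilde A
$$

be the time derivatives given by the Einstein-Euler evolution equations. The thin-sandwich equations do not make them vanish. The tensor $T$ is traceless. The constraints propagate, with $\partial_tD=0$ and $\partial_t(hu_i)=-\partial_iB$, so $\nabla\cdot T=-8\pi D\nabla B$. In vacuum,

$$
\begin{gathered}
\nabla\cdot T=0,\qquad \Delta f-\tfrac78\psi^{-8}|\tilde A|^2f+\tfrac14\psi^{-7}\tilde A\cdot T=0,\\
\partial_rf+\frac f{2a}-\tfrac34\psi^{-4}\tilde A_{rr}f+\tfrac14\psi^{-3}T_{rr}=0\quad\text{on }\mathcal H .
\end{gathered}\tag{10}
$$

The last line says that the expansion has zero time derivative. It follows from Raychaudhuri's equation, since $\partial_t-\beta_\parallel$ is the outgoing null normal of $\mathcal H$ and has no expansion or shear. The area element is constant along this normal, so

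$$
f=\tfrac14\psi^{-3}\,{\rm div}_{\mathcal H}(\psi^4\beta_\parallel)\quad\text{on }\mathcal H. \tag{11}
$$

Now apply Gauss's theorem to $T^{ij}(x-x_1)_j$. At large $r$,

$$
T_{ij}=\mathcal L_{\beta-b}\tilde A_{ij}-\partial_i\partial_j(\alpha+2\psi)+O(r^{-4}).
$$

The first term contributes the flux $-8\pi V_1\cdot P$, because $[\beta-b,\,x-x_1]=V_1$ and a Killing flow preserves the flux of a conserved current. The second contributes $8\pi(M_{\rm Kom}-M_{\rm ADM})$. Thus

$$
M_{\rm Kom}-M_{\rm ADM}=V_1\cdot P+\mathcal D-\int D\,(x-x_1)\cdot\nabla B,\qquad \mathcal D=\frac a{8\pi}\oint_{\mathcal H}T_{rr}. \tag{12}
$$

We perturb around two isolated bodies. The reference hole $U_1$ is a stationary maximal slice of Schwarzschild with mass $M_1$ [17]. In terms of the areal radius $r_A=r\psi^2$ and $C_H=4M_1^2\alpha_H$,

$$
\alpha^2=1-\frac{2M_1}{r_A}+\frac{C_H^2}{r_A^4},\quad r\frac{dr_A}{dr}=\alpha r_A,\quad b=\frac{C_Hr}{r_A^3}n,\quad \tilde A_{ij}=\frac{C_H}{r^3}(\delta_{ij}-3n_in_j).
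$$

It satisfies (4) at $r_A=2M_1$, which fixes $a/M_1$, and it has $f=T=0$. Since $r\,d\alpha/dr=M_1/r_A-2C_H^2/r_A^4$, the fields are analytic in $a/r\in[0,1]$ and $\alpha_H\ge0$. For $\alpha_H<1/2$, $\alpha$ increases outward and $\psi$ decreases. In units $a=1$, the limit $\alpha_H\to0$ has $M_1=2$, $\psi=1+1/r$ and $\alpha=(r-1)/(r+1)$.

The reference star $U_2$ is the given static star in isotropic coordinates. It fills the ball $\mathbb B=\{|y|\le R\}$, with density $D_0$, enthalpy $h_0$ and Bernoulli constant $B_0$, and $D_0'(R)<0$. Fix $\theta\in(0,1)$, and let $|\cdot|_k$, $k\ge3$, denote the norm of $C^{k,\theta}(\mathbb B)$.

We describe a deformed star by one function $m\in C^{k+1,\theta}(\mathbb B)$. Let $\zeta$ be a cutoff supported in $(R/2,2R)$ with $\zeta(R)=1$, and put

$$
\xi(y)=-\zeta(|y|)\frac{m(Ry/|y|)}{D_0'(R)}\frac y{|y|},\qquad x=\Phi(y)=y+\xi,\qquad D\circ\Phi=D_0+m+\xi\cdot\nabla D_0 .
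$$

For small $m$ the ratio $(D\circ\Phi)/D_0$ is positive and lies in $C^{k,\theta}$. To first order, $m$ is the Eulerian change of $D$. We pull all fields back by $\Phi$, so that the surface is always $\partial\mathbb B$. For small $\nabla\Psi$, $\rho$ is a smooth function of $(D,\psi,\nabla\Psi)$.

For case (i) we need a second function, $g\in C^{k,\theta}(\mathbb B)$. Let $\mathsf E$ extend functions from $\mathbb B$, with support in $|y|<2R$, boundedly in every Hölder norm [18]. We keep (3), without its last term, as the equation for $\chi$, but use $\alpha=\chi/\psi+\mathsf Eg$ in $N$, $v$ and $B$. Then $\alpha\psi$ satisfies (3) with

$$
\psi^5\partial_tK=-\big(\Delta-[\,\cdots]\big)(\psi\,\mathsf Eg), \tag{13}
$$

where $[\,\cdots]$ is the bracket in (3).

The pullback of (6) is $\nabla\cdot(D_0\mathcal J)=0$, where

$$
\mathcal J=\frac{D\circ\Phi}{D_0}\,\det(\partial\Phi)\,(\partial\Phi)^{-1}v .
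$$

Let $\eta_0$ be $\alpha\psi^{-4}/h$ for the reference star. For a vector field $\mathcal J$ define $Q\mathcal J=\nabla\varphi$, where $\varphi$ is the finite-energy solution of $\nabla\cdot(D_0\eta_0\nabla\varphi)=\nabla\cdot(D_0\mathcal J)$ with natural boundary condition. Theorem 1.1 of [19] states that, for a smooth weight vanishing simply on a smooth boundary and uniformly elliptic smooth coefficients, $\mathcal J\in C^{k,\theta}$ implies $\varphi\in C^{k+1,\theta}$ up to the boundary, with the corresponding estimate. So $Q$ is bounded on $C^{k,\theta}$, and (6) is equivalent to $Q\mathcal J=0$.

Let $r_1,r_2$ be one plus the distances from the two centers, and let $s=\min(r_1,r_2)$. For a single body, $s$ is its own $r_i$. We use two Banach spaces, with the usual scaled Hölder seminorms.

- $\mathcal Y_k$ contains sources that are $C^{k-1,\theta}$ on each side of $\partial\mathbb B$, with $j$th derivatives $O(s^{-13/4-j})$. It also contains Robin data in $C^{k,\theta}(\mathcal H)$, Dirichlet data in $C^{k+1,\theta}(\mathcal H)$, and a gradient in $C^{k,\theta}(\mathbb B)$.
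- $\mathcal X_k$ contains perturbations of $U$ that are $C^1$, and $C^{k+1,\theta}$ on each side of $\partial\mathbb B$, with $j$th derivatives $O(s^{-1-j})$. Their Laplacians ($\nabla\cdot L$ for $b$) must be sources in $\mathcal Y_k$, and we use the graph norm. It also contains $\nabla\Psi\in C^{k,\theta}(\mathbb B)$.

The sources are integrable. By standard potential estimates the flat operators are isomorphisms between these field and source spaces, on $\mathbb R^3$ or outside a sphere with Dirichlet or Neumann data. Each field is a multiple of the fundamental solution plus $O(r^{-5/4})$. In particular $b\simeq-[7P+(P\cdot n)n]/2r$. For an isolated body of mass $M$ with $\beta=V+b$, this gives, to first order in the velocities,

$$
f=\frac{(P-MV)\cdot n}{2r^2}+o(r^{-2}). \tag{14}
$$

The matter terms vanish at the stellar surface, so solutions with $g=0$ are $C^2$ across it. This justifies the integrations that led to (9) and (12).

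Let $\mathcal A_1$ and $\mathcal A_2$ be the linearizations of the equations about the isolated hole and the isolated star, at $m=g=0$, with (2) multiplied by $2N$.

**Lemma 1.** *$\mathcal A_1:\mathcal X_k\to\mathcal Y_k$ is invertible for all but finitely many $\alpha_H\in(0,1]$.*

*Proof.* Set $a=1$ and $u=\delta\psi$. The homogeneous boundary conditions include $\delta\alpha=0$ and $\delta b=-2\alpha_H\psi^{-3}u\,n$.

We first compute the index. Multiply the right side of the condition on $\delta b$ by $t\in[0,1]$. In a half space $Z>0$, let $H$ be a decaying harmonic function with tangential wave number $\kappa$. The decaying solution of $\nabla\cdot Lb=0$ with boundary value $H\hat Z$ is $H\hat Z-\frac17Z\nabla H$. It has $(Lb)_{ZZ}=-\frac87\kappa H$ on the boundary. The principal part of the Robin condition is therefore $-\kappa(1-2t/7)u$, which is nonzero for $u\ne0$.

So the complementing condition holds for all $t$. The Schauder estimates of [20] near $\mathcal H$, and the flat estimates at infinity, show that the index is independent of $t$. Lower-order terms are compact, because they gain a derivative and decay as $r^{-4}$. Without them, the problem at $t=0$ is triangular: a Dirichlet problem for $\delta b$, a Neumann problem for $u$, and a Dirichlet problem for $\delta\chi$. The index is zero.

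Now take a kernel element, with $\alpha_H$ small. Let $\|\cdot\|$ be the $L^2$ norm. Constants $C$ are independent of $\alpha_H$, and $o(1)$ refers to $\alpha_H\to0$. Extend the boundary value of $\delta b$ as $b'=-2\alpha_H\psi_H^{-3}\zeta_1un$, where $0\le\zeta_1\le1$ is a fixed cutoff equal to 1 near $\mathcal H$.

Up to terms without derivatives of $u$, $|L(un)|^2=2|\nabla u|^2+\frac23(\partial_ru)^2\le\frac83|\nabla u|^2$. The weight $\omega=(\psi/\psi_H)^6\alpha_H/\alpha$ is at most 1 and tends to zero for $r>1$. On the support of $\zeta_1$, Sobolev's inequality thus gives $\int\omega u^2\le\|\omega\|_{L^{3/2}}\|u\|^2_{L^6}=o(1)\|\nabla u\|^2$. It follows that

$$
\mathcal K^2\equiv\|N^{-1/2}Lb'\|^2=4\alpha_H\!\int\omega|L(\zeta_1un)|^2\le\big(\tfrac{32}3+o(1)\big)\alpha_H\|\nabla u\|^2 . \tag{15}
$$

Since $\delta\tilde A$ is divergence-free,

$$
\int\delta\tilde A\cdot L\delta b=\int\delta\tilde A\cdot Lb'=16\alpha_H\mathcal I,\qquad \mathcal I\equiv\tfrac14\oint_{\mathcal H}\psi^{-3}u\,\delta\tilde A_{rr}. \tag{16}
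$$

Insert $L\delta b=2N\delta\tilde A+2\tilde A\,\delta N$. We have $|\tilde A|\le C\alpha_Hr^{-3}$ and $\alpha\ge C^{-1}\min(r-1,1)$. Hardy's inequalities for $u/r$ and $\delta\alpha/(r-1)$ then give

$$
2\|N^{1/2}\delta\tilde A\|\le\mathcal K+C\alpha_H\big(\|\nabla u\|+\|\nabla\delta\alpha\|\big). \tag{17}
$$

Equations (1) and (3) imply $\nabla\cdot(\psi^2\nabla\alpha)=N|\tilde A|^2$. Testing its linearization with $\delta\alpha$ gives

$$
\|\nabla\delta\alpha\|\le C\|\nabla u\|+C\alpha_H\big(\|\delta\tilde A\|+\|\nabla\delta\alpha\|\big).
$$

Because $N\ge\alpha_H/C$, these bounds yield $\|\delta\tilde A\|+\|\nabla\delta\alpha\|\le C\|\nabla u\|$. Then (15)–(17) give

$$
|\mathcal I|\le\frac{\mathcal K\,\|N^{1/2}\delta\tilde A\|}{16\alpha_H}\le\big(\tfrac13+o(1)\big)\|\nabla u\|^2 .
$$

The pair $(u,\delta\tilde A)$ also satisfies (10). Test that equation with $u$, and use the sharp trace inequality $\oint_{\mathcal H}u^2\le\|\nabla u\|^2$:

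$$
\|\nabla u\|^2=\tfrac12\oint_{\mathcal H}u^2+\mathcal I+O(\alpha_H)\|\nabla u\|^2\le\big(\tfrac56+o(1)\big)\|\nabla u\|^2 .
$$

Hence $u=0$, and then $\delta\alpha$, $\delta\tilde A$ and $\delta b$ vanish. So $\mathcal A_1$ is invertible for all small $\alpha_H>0$. It is analytic in $\alpha_H\in(0,\infty)$, and the analytic Fredholm theorem completes the proof. By elliptic regularity the exceptional set does not depend on $k$. ∎

The implicit function theorem now gives an isolated hole $\hat U_1$, with $\Omega=0$ and $\beta=V+b$, for all small $(V,e,\sigma)$. The next lemma shows that $e$ controls both its momentum and its contribution to the mass difference.

**Lemma 2.** *For $\hat U_1$, to first order $P_1=M_1V-\mu e$ and $J_H=-I\sigma$, with $I>0$. To second order, $\mathcal D$ equals*

$$
\mathcal D_2=-\nu\,V\cdot e+c_1|e|^2+c_2\sigma^2 .
$$

*As $\alpha_H\to0$, $\mu/M_1\to1$ and $\nu/M_1\to7/10$. These statements hold, with $\mu\nu\neq0$, outside a finite set $\mathcal E\subset(0,1]$ that contains the exceptions of Lemma 1.*

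*Proof.* Set $a=1$. Rotation and reflection symmetry separate the responses to $\sigma$ and to $(V,e)$. They also show that $\mathcal D$ begins with a combination of $|V|^2$, $V\cdot e$, $|e|^2$ and $\sigma^2$. The response to $\sigma$ is an axial shift alone. Integration by parts gives $\int|L\delta b|^2/2N=-16\pi\sigma J_H$, so $I>0$.

The response to $(V,e)$ is a polar dipole. Transverse traceless polar dipoles along a vector $\ell$ are spanned by the Bowen-York tensors [21],

$$
\begin{aligned}
\tau^{(2)}_{ij}[\ell]&=r^{-2}\big[\ell_in_j+n_i\ell_j-(\delta_{ij}-n_in_j)\,\ell\cdot n\big],\\
\tau^{(4)}_{ij}[\ell]&=r^{-4}\big[\ell_in_j+n_i\ell_j+(\delta_{ij}-5n_in_j)\,\ell\cdot n\big].
\end{aligned}
$$

Their momenta are $2\ell/3$ and $0$. Their $rr$ components are $2\ell\cdot n/r^2$ and $-2\ell\cdot n/r^4$. Their angular averages satisfy

$$
\langle\tau^{(2)}[\ell]\cdot\tau^{(4)}[\ell']\rangle=-\frac{2\,\ell\cdot\ell'}{3r^6},\qquad \langle\tau^{(4)}[\ell]\cdot\tau^{(4)}[\ell']\rangle=\frac{10\,\ell\cdot\ell'}{3r^8}. \tag{18}
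$$

Consider (10) on the reference hole, with $f$ decaying and prescribed on $\mathcal H$. For a monopole, $T_{rr}=q/r^3$. For a dipole with $T=O(r^{-3})$, $T=q\,\tau^{(4)}$. In either case the equation for $f$ has a unique solution for each $q$, by the maximum principle. The Robin condition is then a linear equation for $q$. Its coefficient is analytic in $\alpha_H$ and is nonzero at $\alpha_H=0$, where $\tilde A=0$. We exclude its finitely many zeros in $(0,1]$. *The monopole and dipole problems then have unique solutions*, also when sources are added.

At first order the time derivatives solve this dipole problem, with $f=-\psi\,e\cdot n/2$ on $\mathcal H$ by (11). If $e=0$, then $f=T=0$, and (14) gives $P_1=M_1V$. If also $\sigma=0$, the second-order monopole problem has no source and no boundary value. So $\mathcal D$ has no $|V|^2$ term. For $e\ne0$, the limit $\alpha_H\to0$ gives

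$$
f=-\frac{e\cdot n}{r^2},\qquad T=24\,\tau^{(4)}[e]. \tag{19}
$$

By (14), $\mu\to2$, which is the limit of $M_1$.

To find $\nu$ we need the response to $V$. It has $\delta\tilde A=\frac32M_1(\tau^{(2)}+q'\tau^{(4)})[V]$ for some number $q'$. The dipole Robin problem for $\delta\psi$ and the Dirichlet problem for $\delta\alpha$ are uniquely solvable at $\alpha_H=0$. Both perturbations are therefore $O(1+|q'|)|V|$, uniformly for small $\alpha_H$.

Contract $L\delta b=2N\delta\tilde A+2\tilde A\,\delta N$ with $\tau^{(4)}[V]$ and integrate by parts. On $\mathcal H$ we have $\delta b=-V-2\alpha_H\psi^{-3}\delta\psi\,n$, and the term $-V$ drops out because $\tau^{(4)}$ has no momentum. Hence

$$
\int N\,\tau^{(4)}\cdot(\tau^{(2)}+q'\tau^{(4)})=O(\alpha_H)(1+|q'|)|V|^2 .
$$

In the limit $N=(r-1)r^6/(r+1)^7$, and

$$
\int_1^\infty\frac{(r-1)r^2\,dr}{(r+1)^7}=\frac5{960},\qquad \int_1^\infty\frac{(r-1)\,dr}{(r+1)^7}=\frac1{960}.
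$$

With (18) this gives $q'\to1$. Then $\delta\tilde A_{rr}\to0$ on $\mathcal H$, and so $\delta\psi\to0$.

Finally, take the angular average $\bar f$ of $f$ at order $V\cdot e$ in (10) and (11). At this order $\langle T_{rr}\rangle=2\mathcal D/r^3$. As $\alpha_H\to0$, the only surviving source is the product of $\delta\tilde A=3(\tau^{(2)}+\tau^{(4)})[V]$ with the tensor $T$ in (19). Thus

$$
\Delta\bar f=12\,(V\cdot e)\,\psi^{-7}(r^{-6}-5r^{-8}),\qquad \bar f(1)=0,\qquad \bar f'(1)+\mathcal D/16=0 .
$$

Integrating $(r\bar f)''=r\Delta\bar f$ gives

$$
\bar f'(1)=-12\,(V\cdot e)\int_1^\infty\frac{r^2-5}{(r+1)^7}\,dr=\frac7{80}\,V\cdot e .
$$

So $\nu\to7/5$, and $\nu/M_1\to7/10$. Both $\mu$ and $\nu$ are meromorphic in $\alpha_H>0$ and nonzero near $0$. They therefore have finitely many zeros in $(0,1]$. ∎

We next treat the star, with no restriction to weak fields.

**Lemma 3.** *$\mathcal A_2$ is invertible. The resulting isolated star $\hat U_2$, with $m=g=0$ and $\beta=V+b$, has $P_2=M_2V+O(V^2)$ and $B=B_0+O(V^2)$. At $V=0$, the derivative of $B$ with respect to $(m,g)$ has the form $B'm+h_0g$. The operator*

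$$
\Lambda(m,\lambda_0,\lambda)=\Big(B'm-\lambda_0-\lambda\cdot y,\ \int m,\ \int my\Big)
$$

*is invertible on $C^{k,\theta}(\mathbb B)\times\mathbb R\times\mathbb R^2$.*

*Proof.* $\mathcal A_2$ is a compact perturbation of the flat operators and the identity on $\nabla\Psi$, so its index is zero. At fixed $D$, a kernel element obeys

$$
\Delta\delta\psi=2\pi\psi^4(E+6p)\,\delta\psi . \tag{20}
$$

Hence $\delta\psi=0$. Then $\delta\chi$ obeys the same equation and also vanishes. Testing the linearizations of (2) and (6) with $b$ and $\Psi$ gives

$$
-\int\frac{|Lb|^2}{4N}=8\pi\int D_0\,b\cdot\nabla\Psi=8\pi\int D_0\eta_0|\nabla\Psi|^2 .
$$

So $b=\nabla\Psi=0$, and $\mathcal A_2$ is invertible.

The equations are invariant under $(V,b,\Psi)\to-(V,b,\Psi)$, so $B$ is even in $V$. To first order in $V$, the time derivative of (1) shows that $f$ obeys (20). Thus $f=0$, and (14) gives $P_2=M_2V$. At $V=0$ we have $b=\nabla\Psi=0$, so $g$ does not affect $\psi$ or $\chi$, and $B=\alpha h$. This gives the term $h_0g$.

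The operator $B'$ is multiplication by $\alpha h'\psi^{-6}>0$, plus terms in the Eulerian changes $\delta\psi$ and $\delta\chi$. These solve Poisson equations and are two derivatives smoother than $m$. So $\Lambda$ is bounded on the stated space and has index zero.

Take an element of its kernel. For an isolated star at rest, (9) gives $\int D\nabla B=0$ for every $m$, since the sphere can be moved to infinity. Linearizing gives $M_B\lambda=0$. So the perturbed $B$ is constant, and $(\delta\psi,\delta\chi)$ solves the linearization of

$$
-\Delta\psi=2\pi\psi^5E,\qquad \Delta\chi=2\pi\chi\psi^4(E+6p),\qquad h=B\psi/\chi . \tag{21}
$$

Expand in spherical harmonics of degree $l$. Regular spherical solutions of (21) are fixed by $\psi(0)$, $\chi(0)$ and $B$, and are the static stars up to rescalings of $x$ and $t$. Decay at infinity removes the rescalings. The $l=0$ part is thus tangent to the static sequence, and $\int m=0$ with $dM_B/d\rho_c\neq0$ makes it vanish.

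For $l\ge1$ we compare with the translation mode, by a standard Perron-Frobenius argument (see, e.g., [22]). Since $dE/dh>0$ and $h\,dp/dh=E+p$, both right sides in (21) increase with $\psi$ and decrease with $\chi$. For the second one, the $\chi$ derivative is $-2\pi\psi^4(5E+h\,dE/dh)$. The radial part $\upsilon$ of $(\delta\psi,-\delta\chi)$ therefore satisfies

$$
\upsilon(r)=\int_0^R\frac{r_<^l}{(2l+1)r_>^{l+1}}\,\mathcal V(r')\,\upsilon(r')\,r'^2dr',
$$

where the $2\times2$ matrix $\mathcal V$ is bounded and has positive entries for $r'<R$.

Translation gives the $l=1$ solution $\upsilon_*=(-\psi',\chi')$. By (21), both its components lie between positive multiples of $r$ on $(0,R]$. For $l\ge2$ the kernel is at most $3/5$ of the $l=1$ kernel. So $|\upsilon|\le t\upsilon_*$ componentwise implies $|\upsilon|\le\frac35t\upsilon_*$, and $\upsilon=0$.

For $l=1$, take the least $t$ with $t\upsilon_*-\upsilon\ge0$. If this difference were nonzero, the integral equation would bound both its components below by a positive multiple of $r$, contradicting minimality. So the perturbation is a translation, $m=\ell\cdot\nabla D_0$. Then $0=\int my=-M_B\ell$. ∎

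We now join the two bodies. Put $\varepsilon=d^{-1/2}$ and

$$
(V_1,\ \Omega d,\ e,\ \sigma)=\varepsilon\,(v_1,\ \varpi,\ \hat e,\ \hat\sigma).
$$

The parameters $\Pi=(v_1,\varpi,\hat e,\hat\sigma,M_1)$ range over a compact set with $M_1>0$. All estimates below are uniform on that set.

**Lemma 4.** *Fix $k$. For large $d$ and small $|m|_{k+1}+|g|_k$, Eqs. (1)–(6) and (13) have a unique solution near $U_1+U_2-U_\infty$ in $\mathcal X_k$. It is smooth in $(m,g)$ and continuous in $\Pi$. The derivative of $B$, as a map into $C^{k,\theta}$, differs from that in Lemma 3 by $O(\varepsilon+|m|_{k+1}+|g|_k)$. If $g=0$ and $|m|_{k+1}=O(\varepsilon^2)$, then*

$$
\begin{gathered}
|B-B_0|_k=O(\varepsilon^2),\qquad M_{\rm irr}=M_1+O(\varepsilon),\qquad J_H=-I\sigma+O(\varepsilon^2),\\
P_1=M_1V_1-\mu e+O(\varepsilon^2),\qquad P_2=M_2V_2+O(\varepsilon^2),\\
F=-M_1M_2d^{-2}\hat X+O(\varepsilon^5),\qquad \mathcal D=\mathcal D_2+O(\varepsilon^{5/2}).
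\end{gathered}\tag{22}
$$

*Proof.* Write $U=U_1+U_2-U_\infty+w$, and include $\nabla\Psi$ in $w$. The equations define a map $\mathcal G:\mathcal X_k\to\mathcal Y_k$ near $w=0$. It consists of the flat operators, terms supported near the star or on $\mathcal H$, and vacuum terms. Each vacuum term is a smooth function of $U$ times two first derivatives, at least one of them a derivative of $b$. These terms are $O(s^{-4})$. So $\mathcal G$ is smooth in $(w,m,g)$, with derivatives bounded independently of $d$.

Let $\mathcal A$ be its derivative in $w$ when $w$, $m$, $g$ and the velocities vanish. Suppose $w_i$ has unit norm in the space of body $i$ alone. The vacuum terms in $(\mathcal A-\mathcal A_i)w_i$ are bounded by $Cs^{-3}/\max(r_1,r_2)$, and the matter and boundary terms by $C/d$. Derivatives obey the corresponding bounds. Therefore

$$
\|(\mathcal A-\mathcal A_i)w_i\|_{\mathcal Y_k}\le Cd^{-3/4}=C\varepsilon^{3/2}. \tag{23}
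$$

Split any source with a cutoff that varies on $d/4\le r_2\le d/2$. Apply $\mathcal A_2^{-1}$ to the inner part and the fluid datum, and $\mathcal A_1^{-1}$ to the outer part and the boundary data. By (23), the sum is a right inverse of $\mathcal A$ up to $O(\varepsilon^{3/2})$, so $\mathcal A$ is onto. Its index is zero by the deformation used in Lemma 1. Hence $\mathcal A^{-1}$ exists and is uniformly bounded.

Next evaluate $\mathcal G$ on $\hat U_1+\hat U_2-U_\infty$, built with the velocities $V_1$ and $V_2$, for $g=0$ and $m=O(\varepsilon^2)$. We have $\nabla\hat b_1=O(r_1^{-3}+\varepsilon r_1^{-2})$ and $\nabla\hat b_2=O(\varepsilon r_2^{-2})$. Let $U_c=U_2(x_1)-U_\infty$, a constant of size $O(\varepsilon^2)$ with no shift component. The residual has three parts.

1. Products of derivatives from different bodies are $O(r_1^{-3}r_2^{-2}+\varepsilon r_1^{-2}r_2^{-2})$. Their norm is $O(\varepsilon^{5/2})$.
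2. The star's field changes the coefficients of the hole's vacuum terms, which are $O(r_1^{-5}+\varepsilon r_1^{-4})$, and it enters (4). Replacing that field by $U_c$ and linearizing about $U_1$ costs $O(\varepsilon^3)$ in norm. What remains is $\mathcal A_1U_c$.
3. The hole's field changes the star's vacuum terms by $O(\varepsilon r_2^{-4}r_1^{-1})$, of norm $O(\varepsilon^3)$. All other terms, including those due to $m$ and $\Omega$, form a source $\mathcal R=O(\varepsilon^2)$ supported in $|y|\le2R$.

The superposition has $w=O(\varepsilon)$. The implicit function theorem thus applies uniformly in $d$ and gives the solution. Continuity in $M_1$ follows after identifying the domains by a radial map near $\mathcal H$. The claim about the derivative of $B$ follows from $\delta w=-(\partial_w\mathcal G)^{-1}\partial_{m,g}\mathcal G\,(\delta m,\delta g)$ and (23), since $\partial_{m,g}\mathcal G$ is supported near the star.

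One Newton step, with (23), gives

$$
U=\hat U_1+\hat U_2-U_\infty-\mathcal A_1^{-1}(\mathcal A_1U_c)-\mathcal A_2^{-1}\mathcal R+O(\varepsilon^{5/2})
$$

in $\mathcal X_k$. Here $\mathcal A_1^{-1}$ selects the decaying solution. Both corrections are $O(\varepsilon^2)$, so Lemmas 2 and 3 give the first two lines of (22).

On the sphere $|x|=d/2$, both $\nabla\psi$ and $-\nabla\chi$ equal $\nabla\big(M_1/2|x-x_1|+M_2/2|x|\big)+O(\varepsilon d^{-2})$, while $\nabla b=O(\varepsilon d^{-2})$. So $F$ reduces to the flux of the Newtonian gravitational stress, with relative error $O(\varepsilon)$.

Near $\mathcal H$ we have $U=\hat U_1+w_c+O(\varepsilon^{5/2})$, where $w_c=U_c-\mathcal A_1^{-1}(\mathcal A_1U_c)$. This is a spherical solution of the linearized equations and boundary conditions. Its time derivatives solve the homogeneous monopole problem of Lemma 2, so they vanish. Thus $w_c$ does not change $\mathcal D$ at order $\varepsilon^2$, which proves the last estimate. ∎

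*Proof of the theorem.* We first choose the density. For $z=(m,\lambda_0,\lambda)$ and $g=0$, let

$$
\mathcal F(z)=\Big(B-B_0-\lambda_0-\lambda\cdot\Phi,\ \int D-M_B,\ \int Dx\Big).
$$

Lemma 4 gives

$$
|\mathcal F(0)|_k\le C_k\varepsilon^2,\qquad |(\mathcal F'(z)-\Lambda)z'|_k\le C_k\big(\varepsilon+|z|_{k+1}\big)|z'|_{k+1}. \tag{24}
$$

So a derivative is lost, but only in a term with a small coefficient.

Define $\mathsf Sm$ by convolving $\mathsf Em$ with a radial kernel of width $\varepsilon^{1/2}$, unit integral and vanishing higher moments. Then restrict to $\mathbb B$, and add a constant so that $\int\mathsf Sm=\int m$. Let $\mathsf S$ leave $\lambda_0$ and $\lambda$ unchanged. For $j\le k$,

$$
|\mathsf Sz|_k\le C_k|z|_k,\qquad |\mathsf Sz|_{k+1}\le C_k\varepsilon^{-1/2}|z|_k,\qquad |\mathsf Sz-z|_j\le C_k\varepsilon^{(k-j)/2}|z|_k .
$$

Consider the map

$$
z\mapsto-\Lambda^{-1}\big[\mathcal F(\mathsf Sz)-\Lambda\mathsf Sz\big]
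$$

on the ball $|z|_k\le\varepsilon^{3/2}$. There $|\mathsf Sz|_{k+1}=O(\varepsilon)$. By (24), the map has Lipschitz constant $O(\varepsilon^{1/2})$ and sends $0$ to a point of size $O(\varepsilon^2)$. For large $d$ it has a unique fixed point, continuous in $\Pi$, with $|z|_k\le C_k\varepsilon^2$.

The map does not depend on $k$, and the balls are nested. The fixed point found for $k=3$ therefore obeys this bound for every $k$, once $d$ is large enough. At the fixed point,

$$
\mathcal F(\mathsf Sz)=\Lambda(\mathsf Sz-z)=O(d^{-\infty}).
$$

We adopt the density given by $\mathsf Sm$. It is $O(\varepsilon^2)$ in every norm, so (22) applies. Since $\mathsf S$ preserves integrals,

$$
\int D=M_B,\qquad \int Dx=O(d^{-\infty}),\qquad B=B_0+\lambda_0+\lambda\cdot x+O(d^{-\infty}). \tag{25}
$$

For case (ii) we keep $g=0$. For case (i) we hold the density fixed and vary $g$. By Lemma 4, $\partial B/\partial g=h_0+O(\varepsilon)$ is invertible on $C^{k,\theta}$, with no loss of derivatives. So there is a unique small $g$, continuous in $\Pi$, that removes the remainder in $B$ exactly. It satisfies $g=O(d^{-\infty})$, and (13) gives $\partial_tK=O(d^{-\infty})$. Every quantity used below changes by only $O(d^{-\infty})$.

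It remains to choose $\Pi$. Put $v_2=v_1+\varpi\hat Y$. By (25), $\int Dx\cdot\nabla B=O(d^{-\infty})$. Equations (9), (12) and (22) then give, with errors $O(\varepsilon^{1/2})$,

$$
\begin{aligned}
d^2\!\int D\nabla B&\simeq M_2\big(\varpi\hat Z\times v_2+M_1\hat X\big),\\
\varepsilon^{-1}P&\simeq M_1v_1+M_2v_2-\mu\hat e,\\
\varepsilon^{-2}\Big[M_{\rm Kom}-M_{\rm ADM}-V_1\cdot P+d\,\hat X\cdot\!\int D\nabla B\Big]&\simeq-\nu\,v_1\cdot\hat e+c_1|\hat e|^2+c_2\hat\sigma^2,\\
\varepsilon^{-1}J_H&\simeq-I\hat\sigma,\\
M_{\rm irr}-M_*&\simeq M_1-M_* .
\end{aligned}\tag{26}
$$

The left sides define a continuous map $H$ of seven variables into $\mathbb R^7$. The right sides define a smooth map $H_0$, independent of $d$. It vanishes at the point $\Pi_0$ given by

$$
M_1=M_*,\qquad \hat e=0,\qquad \hat\sigma=0,\qquad \varpi=\sqrt{M_0},\qquad v_1=-\frac{M_2}{\sqrt{M_0}}\hat Y .
$$

This zero is nondegenerate. For a vector in the kernel of $H_0'(\Pi_0)$, the last three lines of (26) give $\delta M_1=\delta\hat\sigma=\delta\hat e_Y=0$, since $I\nu\ne0$. The $Y$ component of the first line gives $\delta v_{1X}=0$. The $X$ component of the second then gives $\delta\hat e_X=0$, since $\mu\ne0$. The remaining two components give $\delta v_{2Y}=M_*\,\delta\varpi/M_0$ and $\delta(\varpi v_{2Y})=0$, so $\delta\varpi=\delta v_{1Y}=0$.

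The map $\Pi\mapsto\Pi-H_0'(\Pi_0)^{-1}H(\Pi)$ therefore sends a ball of radius $C\varepsilon^{1/2}$ about $\Pi_0$ into itself. By Brouwer's theorem $H$ has a zero there. At this zero, (8) holds and $M_{\rm irr}=M_*$.

By (25), force balance gives $\lambda=0$ in case (i) and $\lambda=O(d^{-\infty})$ in case (ii). This proves the claims about (7). The estimates for $\Omega$ and $e$ follow from $\Pi=\Pi_0+O(d^{-1/4})$. The estimate for $J$ follows from

$$
J=J_H+\hat Z\cdot\Big(x_1\times P_1+\int D\,x\times\nabla\Psi\Big)=d\,P_{2Y}+O(\varepsilon).\qquad∎
$$

The result has several limits. We have not computed the separation above which it applies, so it says nothing about tidal disruption or the innermost stable orbit. We treat only nonspinning companions and do not claim uniqueness. As for all conformally flat QE data, $\partial_t\psi$ and $\partial_t\tilde A$ need not vanish.

We also have not shown that (7) and $\partial_tK=0$ can hold exactly at the same time. Surface-mode frequencies grow roughly as $l^{1/2}$, while the tide contains frequencies up to $l\Omega$. Resonances of the kind studied in [23] can therefore be expected at high $l$, and we expect that removing the remainder is a small-divisor problem. The remainder is asymptotically smaller than every tidal or post-Newtonian correction of finite order. It is also smaller than the inspiral that QE models neglect, which has relative size $d^{-5/2}$ [1].

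In summary, irrotational BHNS sequences of constant irreducible mass and rest mass exist at all large separations, for every mass ratio and every star away from a turning point in the stated class of equations of state. They satisfy the constraints, the horizon conditions and hydrodynamic equilibrium exactly, with $\partial_tK$ vanishing to all orders in $1/d$. Adding a conformal boost to the horizon shift makes the total momentum, the net force and the Komar-ADM mass difference vanish together. That change involves two additional parameters in a boundary condition already used by excision codes.

---

[1] K. Taniguchi, T. W. Baumgarte, J. A. Faber, and S. L. Shapiro, Phys. Rev. D **74**, 041502(R) (2006), gr-qc/0609053.

[2] K. Taniguchi, T. W. Baumgarte, J. A. Faber, and S. L. Shapiro, Phys. Rev. D **75**, 084005 (2007); **77**, 044003 (2008).

[3] P. Grandclément, Phys. Rev. D **74**, 124002 (2006).

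[4] F. Foucart, L. E. Kidder, H. P. Pfeiffer, and S. A. Teukolsky, Phys. Rev. D **77**, 124051 (2008).

[5] K. Henriksson et al., arXiv:1409.7159; N. Tacik et al., arXiv:1607.07962; L. J. Papenfort et al., arXiv:2103.09911.

[6] H.-J. Kuan, arXiv:2608.07653.

[7] K. Kyutoku, M. Shibata, and K. Taniguchi, Phys. Rev. D **79**, 124018 (2009).

[8] S. Dain, Class. Quantum Grav. **21**, 555 (2004); D. Maxwell, Commun. Math. Phys. **253**, 561 (2005).

[9] P. T. Chruściel, J. Corvino, and J. Isenberg, Commun. Math. Phys. **304**, 637 (2011).

[10] H. P. Pfeiffer and J. W. York, Phys. Rev. Lett. **95**, 091101 (2005).

[11] G. B. Cook and H. P. Pfeiffer, Phys. Rev. D **70**, 104016 (2004).

[12] S. A. Teukolsky, Astrophys. J. **504**, 442 (1998); M. Shibata, Phys. Rev. D **58**, 024012 (1998).

[13] M. Caudill, G. B. Cook, J. D. Grigsby, and H. P. Pfeiffer, Phys. Rev. D **74**, 064011 (2006).

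[14] J. Nash, Ann. Math. **63**, 20 (1956).

[15] L. Lichtenstein, *Gleichgewichtsfiguren rotierender Flüssigkeiten* (Springer, Berlin, 1933).

[16] J. L. Friedman, K. Uryū, and M. Shibata, Phys. Rev. D **65**, 064035 (2002); M. Shibata, K. Uryū, and J. L. Friedman, Phys. Rev. D **70**, 044044 (2004).

[17] F. Estabrook et al., Phys. Rev. D **7**, 2814 (1973).

[18] R. T. Seeley, Proc. Amer. Math. Soc. **15**, 625 (1964).

[19] S. Terracini, G. Tortone, and S. Vita, *Higher order boundary Harnack principle via degenerate equations*, arXiv:2301.00227.

[20] S. Agmon, A. Douglis, and L. Nirenberg, Commun. Pure Appl. Math. **17**, 35 (1964).

[21] J. M. Bowen and J. W. York, Phys. Rev. D **21**, 2047 (1980).

[22] E. Lenzmann, Anal. PDE **2**, 1 (2009).

[23] D. Lai, Mon. Not. R. Astron. Soc. **270**, 611 (1994).
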